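\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\h}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dl}{d_{\mathrm{lin}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\co}{\colon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
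\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ad}{Ad}

\title{Optimal stability for nearly monochromatic fields of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a continuous field of convex bodies in the tangent planes of a closed surface of nonzero Euler characteristic. We prove that if the bodies are within Banach--Mazur distance $1+\de$ of each other, then they are within $1+C\de\log(1/\de)$ of a disc, and that the order $\de\log(1/\de)$ is attained by smooth Finsler metrics. This answers a question of Aishwarya and Faifman, who obtained the bound $1+C\de^{1/3}$.

We also prove their conjecture that stability holds on even-dimensional spheres. More generally, on every vector bundle where fields of equivalent bodies must consist of ellipsoids, stability holds with a bound linear in $\de$ up to a power of the logarithm. A linear bound holds on no bundle of rank at least two.
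\end{abstract}

\maketitle

\section{Introduction}

This paper solves the following problem. Here $d$ is the affine Banach--Mazur distance and $D^k$ is the Euclidean ball. A continuous field of convex bodies $K_x$ is called \emph{$\de$-monochromatic} if $d(K_x,K_y)\le 1+\de$ for all $x$ and $y$.

\begin{problem}\label{problem}
Let $M^k$ be a closed connected surface with $\chi(M)\ne0$ or a sphere of even dimension, and let $K_x\subset T_xM$ be a $\de$-monochromatic field of convex bodies. How large can $d(K_x,D^k)-1$ be as $\de\to0$?
\end{problem}

For $\de=0$ the bodies are ellipsoids. This fact comes from the study of Banach's question \cite{Banach} whether a normed space with mutually isometric $k$-dimensional subspaces is Euclidean. Auerbach, Mazur and Ulam \cite{AMU} used it for $S^2$, and Gromov \cite{Gromov} for all even-dimensional spheres; see also Mani \cite{Mani}. Banach's question was recently settled in the remaining dimensions by Lu and Yang \cite{LY}.

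The case $\de>0$ was taken up by Aishwarya and Faifman \cite{AF}. For surfaces they proved that $d(K_x,D^2)\le 1+C\de^{1/3}$, see \cite[Theorem 1.11]{AF}. They raised the question of the sharp power of $\de$, in particular whether it is less than $1$. They also conjectured that their theorem, with some stability bounds, extends to even-dimensional spheres.

For surfaces we find the exact order of magnitude. It is not a power of $\de$.

\begin{theorem}\label{t:surfaces}
Let $M$ be a closed connected surface with $\chi(M)\neq0$, and let $\de>0$ be sufficiently small.
\begin{enumerate}
\item Every $\de$-monochromatic field in $TM$ satisfies $d(K_x,D^2)\le 1+C\de\log(1/\de)$ for all $x\in M$, where $C$ is an absolute constant.
\item There is a $\de$-monochromatic field in $TM$ with $d(K_x,D^2)\ge 1+c\,\de\log(1/\de)$ for all $x\in M$, where $c=c(M)>0$. It consists of the unit discs of a smooth reversible Finsler metric.
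\end{enumerate}
\end{theorem}

The natural setting for higher dimensions is an arbitrary real vector bundle $\xi$ of rank $k\ge2$. We call $\xi$ \emph{rigid} if its structure group cannot be reduced to a closed subgroup of $O(k)$ that is intransitive on $S^{k-1}$. The tangent bundles in Problem~\ref{problem} are rigid, see Lemma~\ref{l:rigid}.

\begin{theorem}\label{t:main}
Let $\xi$ be a vector bundle of rank $k\ge2$ over a compact Hausdorff space $B$.
\begin{enumerate}
\item If $\xi$ is rigid and $0<\de\le\de_0$, then every $\de$-monochromatic field in $\xi$ satisfies
$$
 d(K_b,D^k)\le 1+C\de\log^A(1/\de)\qquad\text{for all } b\in B .
$$
The positive constants $\de_0$, $C$, $A$ depend only on $k$, and $A=1$ for $k=2$.
\item If $\xi$ is not rigid, then it carries a $0$-monochromatic field of bodies that are not ellipsoids.
\item In either case, for every $R>0$ and all sufficiently small $\de>0$ there is a $\de$-monochromatic field in $\xi$ with $d(K_b,D^k)\ge1+R\de$ for all $b\in B$.
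\end{enumerate}
\end{theorem}

Thus an estimate of the form $d(K_b,D^k)\le1+C\de^\al$, $\al>0$, holds on $\xi$ if and only if $\xi$ is rigid and $\al<1$. The upper bounds in both theorems are also proved for non-symmetric norms and the linear Banach--Mazur distance $\dl$, so they cover non-reversible Finsler metrics. For $k\ge3$ we do not determine the best power of the logarithm, and our constant $C$ is not effective.

\subsection*{Fields and cross-sections}
The $k$-dimensional cross-sections of a convex body form a field in the tautological bundle over the Grassmannian. This leads to the following quantitative form of Banach's problem, in which $\E^n$ is the Euclidean space.

\begin{corollary}\label{c:banach}
Let $2\le k<n$, and suppose that $k$ is even or $n\ge2k$. Let $V$ be an $n$-dimensional space with a possibly non-symmetric norm such that $\dl(E,E')\le1+\de$ for all $k$-dimensional linear subspaces $E,E'\subset V$, where $0<\de\le\de_0(n)$. Then
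$$
 \dl(V,\E^n)\le 1+C(n)\,\de\log^{A(k)}(1/\de).
$$
\end{corollary}

Stability in this form is conjectured in \cite[Conjecture 1.6]{AF} and proved there for $k=2$ with the rate $\de^{1/3}$. The exponent $1$ of $\de$ cannot be increased, since the subspaces of an almost Euclidean space are almost isometric. We make no claim for odd $k$ with $n<2k$. We also do not claim that a logarithm is needed in the corollary, because our examples are not built from the cross-sections of one body.

\subsection*{Outline of the proofs}
As in \cite{AF}, we use inertia ellipsoids to pass to orthogonal maps and then study approximate symmetries of a single fiber. A $\de$-monochromatic field provides an atlas of $\xi$ whose transition maps are $O(\de)$-symmetries of that fiber. A product of $m$ such maps is an $O(m\de)$-symmetry. So the task is to show that short products of transition maps act almost transitively on the sphere.

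In rank two this is a statement about a finite cyclic group. We prove it in Sections~\ref{sec:abelian} and~\ref{sec:two} by the geometry of numbers. In higher rank the relevant groups are non-commutative, and in Section~\ref{sec:higher} we adapt the Solovay--Kitaev argument \cite{Kitaev,DN}. The examples are constructed in Section~\ref{sec:examples}. They are sums of many terms living on different scales, and we pass from one chart to another by switching the terms one at a time. Section~\ref{sec:plan} states these steps precisely and derives the results above from them.

\section{Preliminaries and the scheme of the proof}\label{sec:plan}

\subsection{Notation and preliminaries}
A \emph{Minkowski norm} is a positively $1$-homogeneous convex function that is positive outside the origin. For Minkowski norms $F,F'$ we denote by $\dl(F,F')$ the infimum of those $\la$ for which $F\le F'\circ T\le\la F$ with some linear isomorphism $T$. For convex bodies, $d(K,K')$ is the infimum of those $\la$ for which $K\subset TK'\subset\la K+z$ with some affine isomorphism $T$ and some vector $z$. The distance $d$ between unit balls does not exceed the distance $\dl$ between the norms, and the two agree for symmetric norms. A continuous field of Minkowski norms is \emph{$\de$-monochromatic} if their mutual distances $\dl$ are at most $1+\de$.

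Bases of bundles are compact Hausdorff spaces. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on the rank $k$ and may change from line to line.

Let $\xi$ be equipped with a Euclidean structure. An \emph{orthogonal atlas} is a finite open cover $\{U_\al\}$ of the base together with isometries $u_\al(b)\co\R^k\to\xi_b$ depending continuously on $b\in U_\al$. Its transition maps are $g_{\al\be}=u_\al^{-1}u_\be$, and its \emph{transition set} is the set of all their values. This subset of $O(k)$ contains the identity and is \emph{symmetric}, that is, closed under inversion. We write $\{\chi_\al\}$ for a partition of unity subordinate to the cover. For $S\subset O(k)$, the set of products of $m$ elements of $S$ is denoted by $S^m$.

For a continuous function $\psi$ on $S^{k-1}$ and $g\in O(k)$ put
$$
 \osc\psi=\max\psi-\min\psi,\qquad |g|_\psi=\|\psi\circ g-\psi\| ,
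$$
where $\|\cdot\|$ is the supremum norm. Then $|g^{-1}|_\psi=|g|_\psi$ and $|gh|_\psi\le|g|_\psi+|h|_\psi$.

The next lemma is classical in nature (compare \cite{Gromov}). We prove it in the form that we need.

\begin{lemma}\label{l:rigid}
The following bundles are rigid:
\begin{enumerate}
\item the tangent bundle of a closed connected surface with nonzero Euler characteristic;
\item $TS^k$ for even $k$;
\item the tautological bundle over $\Gr_k(\R^n)$, where $2\le k<n$ and either $k$ is even or $n\ge2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
An intransitive closed subgroup of $O(2)$ is finite. A reduction to a finite group makes a finite cover of the surface parallelizable, which forces $\chi=0$. This proves (1).

If $TS^k$ reduces to $G$, then it has a clutching map $\ga\co S^{k-1}\to G$. For even $k$ and a unit vector $y$, the map $x\mapsto\ga(x)y$ has degree $\pm\chi(S^k)=\pm2$. Hence it is onto, and (2) follows.

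A bundle with a rigid pull-back is rigid, so (2) implies (3) for even $k$. Let $k$ be odd. The group $\pi_{2k-3}(SO(k))$ contains an element of infinite order. It defines a bundle over $S^{2k-2}$ that has an atlas with two charts and hence is a pull-back from $\Gr_k(\R^{2k})$. Suppose that this bundle reduces to $G$. Then $\pi_{2k-3}(G)\otimes\Q\ne0$. The rational homotopy of a compact simple group with Coxeter number $h$ vanishes in degrees above $2h-1$. Therefore the Lie algebra of $G$ has a simple factor with $h\ge k-1$. By the classification, the only compact simple Lie algebras with a nontrivial real representation of dimension at most $h+1$ are $\so(2m+1)$ acting on $\R^{2m+1}$ and $\mathfrak g_2$ acting on $\R^7$. In both cases the dimension equals $h+1$, and hence $k$, and the action on the sphere is transitive.
\end{proof}

The normalization by inertia ellipsoids in the following lemma is the one used in \cite[\S2]{AF}.

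\begin{lemma}\label{l:normalize}
Let $\de>0$ be sufficiently small in terms of $k$.
\begin{enumerate}
\item If $\{K_b\}$ is a $\de$-monochromatic field of convex bodies, then the bodies translated so that their centroids are at the origin are the unit balls of a $C\de$-monochromatic field of Minkowski norms.
\item Let $\{F_b\}$ be a $\de$-monochromatic field of Minkowski norms on $\xi$ and $b_0\in B$. Then there exist a Euclidean structure on $\xi$, an orthogonal atlas with transition set $S$, and a positive $1$-Lipschitz function $\psi$ on $S^{k-1}$ such that
$$
 \max\psi\ge c,\qquad \dl(F_{b_0},\E^k)\le\frac{\max\psi}{\min\psi},\qquad |g|_\psi\le C\de\quad\text{for all } g\in S .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ have its centroid at $0$. Since $-K\subset kK$, John's theorem allows us to assume that $cD^k\subset K\subset CD^k$. Suppose that $K\subset K'\subset(1+2\de)K+z$. Comparing support functions gives $-z\in2\de K$. Hence $K'$ is within Hausdorff distance $C\de$ of $K$, and its centroid $z'$ satisfies $|z'|\le C\de$. It follows that $(1-C\de)K\subset K'-z'\subset(1+C\de)K$.

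(2) Let $P_b$ be the unit ball of the symmetric norm $F_b(v)+F_b(-v)$. The mean value of $\ell^2$ over $P_b$ is a positive definite quadratic form in $\ell\in\xi_b^*$. The dual forms define a continuous Euclidean structure on $\xi$. If $P\subset P'\subset\la P$, then the ratio of the corresponding mean values lies between $\la^{-k}$ and $\la^{k+2}$. Together with John's theorem this gives
$$
 c|v|\le F_b(v)+F_b(-v)\le C|v| .
$$
So $F_b$ is $C$-Lipschitz and its maximum on the unit sphere is at least $c/2$.

Given $b$, choose $T$ with $F_{b_0}\le F_b\circ T\le(1+2\de)F_{b_0}$. By the same comparison of mean values, $T$ changes Euclidean lengths by a factor $1+O(\de)$. By the polar decomposition it is within $C\de$ of an isometry. Identify $\xi_{b_0}$ isometrically with $\R^k$. We have found an isometry $u\co\R^k\to\xi_b$ with $|F_b\circ u-F_{b_0}|\le C\de$ on $S^{k-1}$. Extend $u$ to a continuous orthonormal frame near $b$. The inequality persists on a neighborhood of $b$ with $2C$ in place of $C$.

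Finitely many such neighborhoods form an orthogonal atlas. By the triangle inequality, $|F_{b_0}\circ g_{\al\be}-F_{b_0}|\le4C\de$ on $S^{k-1}$. It remains to take for $\psi$ the restriction of $F_{b_0}$ to the sphere, divided by a constant depending on $k$.
\end{proof}

\subsection{The three main steps}
The upper bounds rest on the following two propositions.

\begin{prop}\label{p:two}
Let $S$ be the transition set of an orthogonal atlas of a rigid bundle of rank $2$. Let $\psi$ be a $1$-Lipschitz function on $S^1$ such that $|g|_\psi\le\tau$ for all $g\in S$, where $0<\tau\le1/2$. Then $\osc\psi\le C\tau\log(1/\tau)$.
\end{prop}

\begin{prop}\label{p:higher}
Let $S$ be the transition set of an orthogonal atlas of a rigid bundle of rank $k\ge3$. Let $\psi$ be a $1$-Lipschitz function on $S^{k-1}$ such that $|g|_\psi\le\tau$ for all $g\in S$, where $0<\tau\le1/2$. Then $\osc\psi\le C\tau\log^A(1/\tau)$, where $A$ depends only on $k$.
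\end{prop}

The lower bounds come from the third one.

\begin{prop}\label{p:examples}
Let $\xi$ be a bundle of rank $k\ge2$. There is $c_\xi>0$ such that for every sufficiently large integer $n$ there exists $\de_n>0$ with the following property. For every $\de\in(0,\de_n]$ the bundle carries a $\de$-monochromatic field of origin-symmetric bodies with
$$
 d(K_b,D^k)\ge1+c_\xi n\de\qquad\text{for all } b\in B .
$$
For $k=2$ one can take $\de_n=c_\xi4^{-n}$. If $\xi$ is smooth, then the corresponding norms can be chosen smooth outside the zero section and strongly convex.
\end{prop}

\subsection{Proof of Theorems \ref{t:surfaces} and \ref{t:main} assuming Propositions \ref{p:two}--\ref{p:examples}}\label{subsec:proof}
Let $\xi$ be rigid, and let $\{F_b\}$ be a $\de$-monochromatic field of Minkowski norms. Apply Lemma~\ref{l:normalize}(2) at any point $b_0$, and then Proposition~\ref{p:two} or~\ref{p:higher} with $\tau=C\de$. Since $\max\psi\ge c$, for small $\de$ we obtain
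\begin{equation}\label{e:norms}
 \dl(F_{b_0},\E^k)\le1+C\de\log^A(1/\de),
\end{equation}
with $A=1$ if $k=2$. By Lemma~\ref{l:normalize}(1) this proves Theorem~\ref{t:main}(1). By Lemma~\ref{l:rigid} it also proves Theorem~\ref{t:surfaces}(1).

Suppose that $\xi$ reduces to an intransitive closed subgroup $G\subset O(k)$. The group generated by $G$ and $-I$ has the same identity component as $G$, so it is intransitive too. Hence there is a non-constant even $G$-invariant polynomial function $p$ on $S^{k-1}$. The powers of $p$ are linearly independent, so after replacing $p$ by one of them we may assume that it is not the restriction of a quadratic form. For small $a>0$ the formula $F(v)^2=|v|^2(1+ap(v/|v|))$ defines a non-Euclidean $G$-invariant norm. Transferring it to the fibers proves Theorem~\ref{t:main}(2).

Theorem~\ref{t:main}(3) follows from Proposition~\ref{p:examples} with any large $n\ge R/c_\xi$. Theorem~\ref{t:surfaces}(2) follows from the same proposition with $n=\lfloor\log_4(c_\xi/\de)\rfloor$. \qed

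\subsection{Proof of Corollary \ref{c:banach}}
Here the constants may depend on $n$. Let $F$ be the norm of $V$. By Lemma~\ref{l:rigid}(3) and \eqref{e:norms}, every $k$-dimensional subspace, and hence every two-dimensional one, is within distance $1+\eta$ of a Euclidean space, where $\eta=C\de\log^A(1/\de)\le1$. In particular $F(v)\le2F(-v)$. By John's theorem we can identify $V$ with $\R^n$ so that $c|v|\le F(v)\le C|v|$.

Put $f=F^2$ and consider it on the cube $[-1,1]^n$. Every segment lies in a plane through the origin. So on every segment in the cube, $f$ is within $C\eta$ of a polynomial of degree at most $2$. Let $I_i$ be the operator of Lagrange interpolation in the $i$th variable with nodes $-1,0,1$. These operators are bounded in the supremum norm, and $|I_if-f|\le C\eta$. Hence the polynomial $p=I_1\cdots I_nf$, whose degree is at most $2n$, satisfies $|p-f|\le C\eta$ on the cube.

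For $v$ in the cube, the polynomial $t\mapsto p(tv)-t^2f(v)$ is bounded by $C\eta$ on $[0,1]$. Therefore its coefficient of $t^2$ is $O(\eta)$. This coefficient equals $p_2(v)-f(v)$, where $p_2$ is the homogeneous quadratic part of $p$. Since $f\ge c$ on the boundary of the cube, we get $p_2=(1+O(\eta))f$ everywhere. \qed

\section{Short relations in finite abelian groups}\label{sec:abelian}

In this section we prove the following dichotomy.

\begin{lemma}\label{l:abelian}
Let $\Gamma$ be an abelian group of order $N\ge2$. Let $\Sigma=-\Sigma$ be a subset of $\Gamma$ containing $0$, and let $u\in\Sigma$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a map $\ell\co\Sigma\to\Q$ such that $\ell(u)=1$ and
$$
 \ell(s_1)+\ell(s_2)+\ell(s_3)=0\quad\text{whenever } s_1,s_2,s_3\in\Sigma \text{ and } s_1+s_2+s_3=0 .
$$
\item[(b)] Every multiple of $u$ is a sum of at most $C\log N$ elements of $\Sigma$, where $C$ is an absolute constant.
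\end{enumerate}
\end{lemma}

A related diameter bound for abelian groups with short relations, which involves the number of generators, is due to Zamora \cite{Zamora}. It is essential for us that (b) does not depend on the size of $\Sigma$. The greedy choice in our proof is modeled on the use of maximal dissociated sets in additive combinatorics, with covolumes in place of cardinalities. The minimizing subspaces are those of the canonical filtration of Stuhler and Grayson \cite{Stuhler,Grayson}.

We need a bound on the covering radius. For a lattice $\Lambda$, let $\covol\Lambda$ be its covolume in its linear span, with $\covol\{0\}=1$.

\begin{theorem}[{Letwin, Reis and Rothvoss \cite[Theorem 1.2]{LRR}, the case of a ball}]\label{t:cover}
Let $\Lambda$ be a lattice spanning an $r$-dimensional Euclidean space $W$. Suppose that all sublattices of the dual lattice $\Lambda^*$ have covolume at least $1$. Then every point of $W$ is within distance $C_0\sqrt r$ of $\Lambda$, where $C_0$ is an absolute constant.
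\end{theorem}

For stable lattices such a bound, with an additional factor of order $\log r$, was proved earlier by Regev and Stephens-Davidowitz \cite{RS}. If $V\subset W$ is spanned by lattice vectors, then $\covol(\Lambda^*\cap V^\perp)=\covol(\Lambda\cap V)/\covol\Lambda$. So the assumption of Theorem~\ref{t:cover} means that
\begin{equation}\label{e:weakly stable}
 \covol\Lambda\le\covol(\Lambda\cap V)\quad\text{for all such } V .
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:abelian}]
Let $T=(t_1,\dots,t_r)$ be a list of elements of $\Sigma$, with repetitions allowed. Its lattice of relations
$$
 L_T=\Bigl\{z\in\Z^r:\sum z_it_i=0\Bigr\}
$$
has index at most $N$ in $\Z^r$. For a rational subspace $V\subset\R^r$ and $a\ge1$ put
$$
 \Delta(V)=\log\covol(L_T\cap V),\qquad h_a(V)=\Delta(V)+\codim V\cdot\log a .
$$
Squared covolumes of sublattices of $\Z^r$ are positive integers, so $h_a$ attains its minimum. We use two standard facts, see \cite{Grayson}. First,
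\begin{equation}\label{e:submodular}
 \Delta(V\cap W)+\Delta(V+W)\le\Delta(V)+\Delta(W).
\end{equation}
Second, for $z\in L_T\setminus V$,
\begin{equation}\label{e:height}
 \Delta(V+\R z)\le\Delta(V)+\log\dist(z,V),
\end{equation}
with equality if $z$ and $L_T\cap V$ generate $L_T\cap(V+\R z)$.

\smallskip
\textit{Step 1}: We choose the list. Let $h(T)=\min_Vh_2(V)$. Taking $V=\R^r$ shows that $h(T)\le\log N$. For the empty list $h=0$. Hence there is a longest list $T$ satisfying $h(T)\ge r\log2$, and its length is $r\le\log_2N$. We fix this list and write $L=L_T$. For every $s\in\Sigma$ the extended list $T'=(T,s)$ satisfies
\begin{equation}\label{e:maximal}
 h(T')<(r+1)\log2\le h(T)+\log2 .
\end{equation}
We also fix a rational subspace $W\subset\R^r$ minimizing $h_6$.

\smallskip
\textit{Step 2}: We show that for every $s\in\Sigma$ there is $z_s\in\Z^r$ such that
\begin{equation}\label{e:lift}
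 s=\sum_i(z_s)_i\,t_i\qquad\text{and}\qquad\dist(z_s,W)<2 .
\end{equation}
Let $V'\subset\R^{r+1}$ realize $h(T')$ for $T'=(T,s)$. Regard $\R^r$ as a coordinate hyperplane, so that $L_{T'}\cap\R^r=L$. If $V'$ were contained in $\R^r$, then we would have $h(T')\ge h(T)+\log2$, contrary to \eqref{e:maximal}. So the codimension of $V=V'\cap\R^r$ in $\R^r$ equals that of $V'$ in $\R^{r+1}$. The lattice $L_{T'}\cap V'$ is generated by $L\cap V$ and one more vector $(-z,m)$, where $z\in\Z^r$ and $m\ge1$. By the equality case of \eqref{e:height},
$$
 h(T')=h_2(V)+\tfrac12\log\bigl(m^2+\dist(z,V)^2\bigr).
$$
The first term is at least $h(T)$ and the second is non-negative. Thus \eqref{e:maximal} yields
$$
 m=1,\qquad\dist(z,V)<2,\qquad h_2(V)<h(T)+\log2 .
$$
In particular $s=\sum z_it_i$, and it remains to check that $V\subset W$.

Let $j=\dim(V+W)-\dim W=\dim V-\dim(V\cap W)$. By \eqref{e:submodular} and the minimality of $h_6(W)$,
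$$
 \Delta(V)-\Delta(V\cap W)\ge\Delta(V+W)-\Delta(W)\ge j\log6 .
$$
Therefore
$$
 j\log3\le h_2(V)-h_2(V\cap W)\le h_2(V)-h(T)<\log2 .
$$
So $j=0$, and \eqref{e:lift} holds with $z_s=z$.

\smallskip
\textit{Step 3}: We obtain (a) if $z_u\notin W$. By \eqref{e:height} and the minimality of $h_6(W)$, every vector of $L\setminus W$ is at distance at least $6$ from $W$. If $s_1+s_2+s_3=0$, then $z_{s_1}+z_{s_2}+z_{s_3}$ belongs to $L$ and, by \eqref{e:lift}, is at distance less than $6$ from $W$. Hence it lies in $W$. Choose a linear function $\varphi$ with rational coefficients such that $\varphi|_W=0$ and $\varphi(z_u)=1$. Then $\ell(s)=\varphi(z_s)$ satisfies (a).

\smallskip
\textit{Step 4}: We obtain (b) if $z_u\in W$. For every rational subspace $V\subset W$, the inequality $h_6(W)\le h_6(V)$ reads
$$
 \Delta(W)-\dim W\cdot\log6\le\Delta(V)-\dim V\cdot\log6 .
$$
This is \eqref{e:weakly stable} for the lattice $\frac16(L\cap W)$. By Theorem~\ref{t:cover}, for every integer $j$ there is $z\in L$ with $|jz_u-z|\le6C_0\sqrt r$. The integer vector $jz_u-z$ has $\ell^1$-norm at most $6C_0r$. It expresses $ju$ as a sum of at most $6C_0\log_2N$ elements $\pm t_i\in\Sigma$.
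\end{proof}

\section{Proof of Proposition \ref{p:two}}\label{sec:two}

For $\theta\in\R/\Z$ let $\rho_\theta$ be the rotation by the angle $2\pi\theta$. If $S$ contains reflections, let $\sigma$ be one of them. Every transition map has the form $g_{\al\be}=\rho_{\theta_{\al\be}}$ or $g_{\al\be}=\rho_{\theta_{\al\be}}\sigma$, and we put $e_{\al\be}=1$ or $e_{\al\be}=-1$ accordingly. The functions $\theta_{\al\be}$ are continuous, the signs $e_{\al\be}$ are locally constant, and the identity $g_{\al\ga}=g_{\al\be}g_{\be\ga}$ gives
\begin{equation}\label{e:cocycle}
 \theta_{\al\ga}=\theta_{\al\be}+e_{\al\be}\theta_{\be\ga}.
\end{equation}
All values of the functions $\theta_{\al\be}$ belong to the set
$$
 \Theta=\{\theta\in\R/\Z:|\rho_\theta|_\psi\le2\tau\}.
$$
Note that $0\in\Theta=-\Theta$.

Let $N=\lceil1/\tau\rceil$, let $\Gamma\subset\R/\Z$ be the subgroup of order $N$, and let $u=1/N\in\Gamma$. Denote by $\Sigma$ the set of elements of $\Gamma$ at distance at most $4/N$ from $\Theta$. Then $ju\in\Sigma$ for $|j|\le4$. Since $\psi$ is $1$-Lipschitz,
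$$
 |\rho_s|_\psi\le2\tau+8\pi/N\le28\tau\qquad\text{for all } s\in\Sigma .
$$

Apply Lemma~\ref{l:abelian}. In case (b) we get $|\rho_s|_\psi\le C\tau\log N$ for all $s\in\Gamma$. Hence $\osc\psi\le C\tau\log N+2\pi/N$, as required. We show that case (a) contradicts the rigidity of the bundle.

Let $\ell$ be as in (a). Then $\ell(0)=0$, $\ell(-s)=-\ell(s)$, and $\ell(ju)=j$ for $|j|\le4$. Consequently
\begin{equation}\label{e:shift}
 \ell(s+ju)=\ell(s)+j\qquad\text{if } |j|\le4\text{ and } s,\,s+ju\in\Sigma .
\end{equation}
Write $\theta\in\Theta$ as $\theta=s+t$ with $s\in\Gamma$, $t\in\R$ and $|t|\le1/N$. Then $s\in\Sigma$, and we define
$$
 \la(\theta)=\ell(s)/N+t\in\R .
$$
If $s'+t'$ is another such representation, then $t-t'=j/N$ and $s'=s+ju$ for an integer $j$ with $|j|\le2$. By \eqref{e:shift} the value $\la(\theta)$ is the same. The function $\la$ is continuous on $\Theta$, because a representation with $|t|\le1/(2N)$ can be used with the same $s$ for all nearby points. The differences $\theta-\la(\theta)=s-\ell(s)/N$ take finitely many rational values modulo $1$, so they generate a finite subgroup $\Gamma'\subset\R/\Z$.

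Suppose that $\theta_i=s_i+t_i\in\Theta$ and $\theta_1+\theta_2+\theta_3=0$. Then $t_1+t_2+t_3=j/N$ for an integer $j$ with $|j|\le3$. We have $s_3+ju\in\Sigma$ and $s_1+s_2+(s_3+ju)=0$. By (a) and \eqref{e:shift}, $\ell(s_1)+\ell(s_2)+\ell(s_3)+j=0$. In other words,
$$
 \la(\theta_1)+\la(\theta_2)+\la(\theta_3)=0 .
$$
In particular $\la$ is odd, and \eqref{e:cocycle} lifts to the identity $\la(\theta_{\al\ga})=\la(\theta_{\al\be})+e_{\al\be}\la(\theta_{\be\ga})$ between real-valued functions.

Define $\mu_\al=\sum_\ga\chi_\ga\,\la(\theta_{\al\ga})$ on $U_\al$. Then $\mu_\al=\la(\theta_{\al\be})+e_{\al\be}\mu_\be$ on $U_\al\cap U_\be$. Replace each frame $u_\al$ by $u_\al\rho_{\mu_\al}$. The new transition maps $\rho_{-\mu_\al}g_{\al\be}\rho_{\mu_\be}$ have the same signs $e_{\al\be}$, and their angles are
$$
 \theta_{\al\be}-\mu_\al+e_{\al\be}\mu_\be=\theta_{\al\be}-\la(\theta_{\al\be})\in\Gamma' .
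$$
Thus the structure group reduces to a finite group, which is impossible for a rigid bundle. This proves Proposition~\ref{p:two}. \qed

\section{Proof of Proposition \ref{p:higher}}\label{sec:higher}

In this section $k\ge3$, and distances between matrices are measured in the Hilbert--Schmidt norm.

By the classification of Montgomery--Samelson and Borel (see \cite[7.13]{Besse}), every closed subgroup of $O(k)$ that is transitive on $S^{k-1}$ contains a conjugate of one of the following transitive groups:
\begin{gather*}
 SO(k)\ \ (k\ne4),\qquad SU(m)\ \ (k=2m\ge6),\qquad Sp(m)\ \ (k=4m),\\
 G_2\ \ (k=7),\qquad Spin(7)\ \ (k=8),\qquad Spin(9)\ \ (k=16).
\end{gather*}
We call these groups and their conjugates \emph{basic}. For a basic group $H$ the Lie algebra $\h$ is simple, and
\begin{equation}\label{e:multiplicity}
 \text{the adjoint module $\h$ does not occur in its orthogonal complement in $\so(k)$.}
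\end{equation}
Indeed, for $SO(k)$ the complement is zero. For $SU(m)$, $G_2$ and $Spin(7)$ its dimension is $m^2-m+1$, $7$ and $7$ respectively, which is less than $\dim\h$. For $Sp(m)$ it is a sum of three modules of dimension $m(2m-1)<\dim\h$. For $Spin(9)$ it is irreducible of dimension $84$.

\subsection{Density at a fixed scale}

\begin{lemma}\label{l:reduction}
For every intransitive closed subgroup $G\subset O(k)$ there is $\kappa>0$ such that a bundle whose transition set lies in the $\kappa$-neighborhood of $G$ is not rigid.
\end{lemma}

\begin{proof}
Choose a non-constant $G$-invariant polynomial function $p$ on $S^{k-1}$. It belongs to a finite-dimensional space of functions on which $O(k)$ acts orthogonally. The nearest point projection $\pi$ onto the orbit of $p$ is continuous and equivariant on some $\varepsilon$-neighborhood of the orbit. Choose $\kappa$ so that $|g\cdot p-p|<\varepsilon$ for all $g$ in the $\kappa$-neighborhood of $G$. Then
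$$
 p_\al=\pi\Bigl(\sum_\ga\chi_\ga\;g_{\al\ga}\cdot p\Bigr)
$$
is a well-defined continuous map from $U_\al$ to the orbit, and $p_\al=g_{\al\be}\cdot p_\be$. After refining the cover we can write $p_\al=h_\al\cdot p$ with continuous maps $h_\al\co U_\al\to O(k)$. The transition maps $h_\al^{-1}g_{\al\be}h_\be$ of the frames $u_\al h_\al$ take values in the stabilizer of $p$, which is intransitive.
\end{proof}

\begin{lemma}\label{l:coarse}
For every $\kappa>0$ there is $m=m(k,\kappa)$ with the following property. If $S$ is the transition set of an orthogonal atlas of a rigid bundle of rank $k$, then the $\kappa$-neighborhood of $S^m$ contains a basic group.
\end{lemma}

\begin{proof}
Suppose that for every $i$ there is such a transition set $S_i$ for which $m=i$ does not work. Passing to a subsequence, we may assume that the closures of $S_i$ converge in the Hausdorff metric to a compact symmetric set $T$ containing the identity. Let $G$ be the closure of $\bigcup_jT^j$. It is a closed subgroup, and each of its neighborhoods contains $S_i$ for large $i$. By Lemma~\ref{l:reduction}, $G$ is transitive, so it contains a basic group $H$.

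By compactness, $G$ lies in the $\kappa/2$-neighborhood of $T^j$ for some $j$. The closures of $S_i^j$ converge to $T^j$. So for large $i\ge j$ the group $H$ lies in the $\kappa$-neighborhood of $S_i^j\subset S_i^i$, a contradiction.
\end{proof}

\subsection{Passing to small scales}
The next lemma is a variant of the Solovay--Kitaev theorem \cite{Kitaev,DN}. The difference is that $S$ need not be contained in $H$. Commutators may therefore drift away from $H$, and we use \eqref{e:multiplicity} to correct this at every scale.

\begin{lemma}\label{l:SK}
There are $\kappa,C,A>0$, depending only on $k$, with the following property. Let $S\subset O(k)$ be a symmetric set containing the identity, and suppose that its $\kappa$-neighborhood contains a basic group $H$. Then for all $y,z\in S^{k-1}$ and $0<t\le1/2$ there is $g\in S^L$ with $L\le C\log^A(1/t)$ and $|gy-z|\le t$.
\end{lemma}

\begin{proof}
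There are finitely many basic groups up to conjugation, so we may fix $H$. Since $H$ is transitive, there is $R\ge1$ such that every unit tangent vector to the sphere at any point $y$ has the form $Xy$ with $X\in\h$, $|X|\le R$. Fix unit vectors $X_1,X_2\in\h$ with $Z=[X_1,X_2]\ne0$, and put
$$
 \mathcal Y=\{Y\in\so(k):|Y-Z|\le|Z|/2\}.
$$
Fix $\theta\in(0,1/4)$ such that $|[Y_1,Y_2]-Z|\le|Z|/4$ whenever $|Y_1-X_1|\le\theta$ and $|Y_2-X_2|\le\theta$.

\smallskip
\textit{Step 1}: We show that there is $r_0$ such that, for all $Y\in\mathcal Y$ and $X\in\h$ with $|X|\le R$,
\begin{equation}\label{e:combination}
 \Bigl|\sum_{i=1}^r\pm\Ad(h_i)Y-X\Bigr|<\theta/2
\end{equation}
for some $r\le r_0$, some $h_1,\dots,h_r\in H$ and some signs.

Consider the additive group generated by the set $\{\Ad(h)Y-Y:h\in H\}$. This set is connected and contains $0$. So the closure of the group is a closed connected subgroup of $\so(k)$, that is, a linear subspace $\mathfrak m$. It is $H$-invariant. The orthogonal projection of $Y$ to $\h$ is nonzero, hence it is not fixed by $H$. Therefore $\mathfrak m$ has a nonzero projection to $\h$ and contains a submodule isomorphic to $\h$. By \eqref{e:multiplicity}, $\mathfrak m\supset\h$. This gives \eqref{e:combination} for every pair $(Y,X)$. The inequality is an open condition and the pairs form a compact set, so $r$ can be bounded uniformly.

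\smallskip
\textit{Step 2}: We construct short words of all sizes. We choose a small $\varepsilon>0$ and then a small $\kappa>0$, both depending only on the data fixed above. Say that $g$ has \emph{level} $j\ge1$ if $g=\exp(\varepsilon^jY)$ with $Y\in\mathcal Y$. We claim the following.

\smallskip
$(*)$ If $S^L$ contains an element of level $j$, then for every $X\in\h$ with $|X|\le R$ the set $S^{r_0(L+2)}$ contains an element $\exp(\varepsilon^jY')$ with $|Y'-X|\le\theta$.

\smallskip
Indeed, let $g=\exp(\varepsilon^jY)\in S^L$ have level $j$. Take $h_i$ and the signs from \eqref{e:combination}, and choose $s_i\in S$ within distance $\kappa$ of $h_i$. By the Baker--Campbell--Hausdorff formula, the product of the elements $s_ig^{\pm1}s_i^{-1}$ equals $\exp(\varepsilon^jY')$, where
$$
 Y'=\sum_i\pm\Ad(h_i)Y+O(\kappa+\varepsilon).
$$
The implied constant does not depend on $j$, so $(*)$ holds if $\varepsilon$ and $\kappa$ are small.

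If $|Y_1-X_1|\le\theta$ and $|Y_2-X_2|\le\theta$, then the commutator of $\exp(\varepsilon^iY_1)$ and $\exp(\varepsilon^jY_2)$ equals
$$
 \exp\bigl(\varepsilon^{i+j}([Y_1,Y_2]+O(\varepsilon))\bigr).
$$
For small $\varepsilon$ it has level $i+j$. Combining this with $(*)$, we see that if $S^L$ contains elements of levels $i$ and $j$, where $L\ge1$, then $S^{12r_0L}$ contains an element of level $i+j$.

If $\kappa$ is small compared to $\varepsilon$, then an element of $S$ within distance $\kappa$ of $\exp(\varepsilon Z)$ has level $1$. By induction, $S^L$ contains an element of level $j$ for $L=(12r_0)^{\lceil\log_2j\rceil}$. Hence the elements provided by $(*)$ belong to $S^L$ with $L\le Cj^a$, where $a=\log_2(12r_0)$.

\smallskip
\textit{Step 3}: We move $y$ towards $z$. Let $\dist$ be the spherical distance, and suppose that $\dist(y,z)\ge\varepsilon^j$. Let $v$ be the initial unit velocity of a shortest arc from $y$ to $z$. Apply $(*)$ to a vector $X$ with $Xy=v$. The resulting element $g$ satisfies
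$$
 |gy-y-\varepsilon^jv|\le\theta\varepsilon^j+O(\varepsilon^{2j}).
$$
For small $\varepsilon$, the point $gy$ is thus within distance $\varepsilon^j/2$ of the point of the arc at distance $\varepsilon^j$ from $y$. So $\dist(gy,z)\le\dist(y,z)-\varepsilon^j/2$.

Consequently, at most $2\pi/\varepsilon$ such moves reduce a distance not exceeding $\pi\varepsilon^{j-1}$ to less than $\varepsilon^j$. We do this for $j=1,\dots,J$, where $J=\lceil\log t/\log\varepsilon\rceil$. The final distance is less than $t$, and the total length of the word is at most $CJ^{a+1}$.
\end{proof}

\subsection*{Proof of Proposition \ref{p:higher}}
Take $\kappa$ from Lemma~\ref{l:SK} and $m=m(k,\kappa)$ from Lemma~\ref{l:coarse}. Then Lemma~\ref{l:SK} applies to $S^m$ with $t=\tau$. For any $y,z\in S^{k-1}$ it gives $g\in S^{mL}$ with $L\le C\log^A(1/\tau)$ and $|gy-z|\le\tau$. Therefore
$$
 |\psi(z)-\psi(y)|\le|z-gy|+|g|_\psi\le\tau+mL\tau ,
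$$
and the proposition follows. \qed

\section{Construction of the examples}\label{sec:examples}

In this section we prove Proposition~\ref{p:examples}. Mean values are taken with respect to the invariant probability measure on $S^{k-1}$.

\begin{defn}\label{d:ladder}
A \emph{ladder of length $n$} is a sequence of smooth even functions $\psi_1,\dots,\psi_n\co S^{k-1}\to[-1,1]$ with the following properties.
\begin{enumerate}
\item The sum $\Psi=\psi_1+\dots+\psi_n$ satisfies $\max\Psi\ge n/2$, and the mean value of $|\Psi|$ is at most $\sqrt n$.
\item For every $j\in\{1,\dots,n\}$ and every $g\in O(k)$ there is $h\in O(k)$ such that
$$
 \sum_{i\le j}\|\psi_i\circ h-\psi_i\circ g\|+\sum_{i>j}\|\psi_i\circ h-\psi_i\|\le4 .
$$
\end{enumerate}
\end{defn}

Property (2) says that if one rotates only the first $j$ terms of $\Psi$, then the result is within a bounded distance of a rotated copy of $\Psi$.

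\begin{lemma}\label{l:ladder}
Ladders of every length exist for every $k\ge2$. For $k=2$ the functions $\psi_j(\varphi)=\cos(2^j\varphi)$ of the polar angle $\varphi$ form a ladder.
\end{lemma}

\begin{proof}
Let $k=2$. Then $\Psi(0)=n$ and the mean value of $\Psi^2$ is $n/2$, which gives (1). For $g(\varphi)=\al\pm\varphi$ take $h(\varphi)=\be\pm\varphi$, where $\be$ is a multiple of $2^{-j}\pi$ nearest to $\al$. The second sum in (2) vanishes. The first one is at most $\sum_{i\le j}2^i|\al-\be|\le\pi$.

For arbitrary $k$ we construct the functions $\psi_j$ by induction, together with finite symmetric sets $\{I\}=S_0\subset S_1\subset\dots\subset S_n\subset O(k)$. Fix $y_0\in S^{k-1}$ and suppose that $S_{j-1}$ has been chosen. Let $\zeta\co S^{k-1}\to[0,1]$ be a continuous even function with $\zeta(y_0)=1$. Put
$$
 \phi=\max\bigl\{(1-l/n)\,\zeta\circ w:\ 0\le l\le n,\ w\in S_{j-1}^l\bigr\},
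$$
where $S_{j-1}^0=\{I\}$. Then $\phi(y_0)=1$ and $\|\phi\circ s-\phi\|\le1/n$ for all $s\in S_{j-1}$. If the support of $\zeta$ has small enough measure, then the mean value of $\phi$ is at most $1/n$.

Let $\psi_j$ be the convolution of $\phi$ with a smooth non-negative zonal kernel of mean $1$, so concentrated that $\psi_j(y_0)\ge1/2$. Convolution with such a kernel commutes with $O(k)$. Hence $\psi_j$ is even, takes values in $[0,1]$, has mean value at most $1/n$, and satisfies
\begin{equation}\label{e:almost invariant}
 \|\psi_j\circ s-\psi_j\|\le1/n\qquad\text{for all } s\in S_{j-1}.
\end{equation}
Now choose $S_j\supset S_{j-1}$ so dense that for every $g\in O(k)$ some $h\in S_j$ makes the first sum in (2) at most $1$.

For such $h$ the second sum in (2) is at most $1$ by \eqref{e:almost invariant}, because $S_j\subset S_{i-1}$ for $i>j$. Finally, $\Psi(y_0)\ge n/2$ and the mean value of $|\Psi|$ is at most $1$.
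\end{proof}

Fix a Euclidean structure on $\xi$ and an orthogonal atlas $(U_\al,u_\al)$, $\al=1,\dots,q$. If $\xi$ is smooth, we take the structure, the atlas and the partition of unity to be smooth.

\begin{lemma}\label{l:gluing}
For every ladder there is a continuous function $f$ on the unit sphere bundle of $\xi$, smooth if $\xi$ is, whose restrictions $f_b$ to the fibers are smooth, even, and satisfy:
\begin{enumerate}
\item $\|f_b\|_{C^2}\le\sum_j\|\psi_j\|_{C^2}$, where the $C^2$-norm is taken to be rotation invariant;
\item $\|f_b-\Psi\circ v_b\|\le6q$ for some isometry $v_b\co\xi_b\to\R^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega\co\R\to[0,1]$ be a smooth non-decreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $t_0=0$, $t_\al=n(\chi_1+\dots+\chi_\al)$, and
$$
 w_{\al j}=\omega(t_\al-j+1)-\omega(t_{\al-1}-j+1),\qquad 1\le\al\le q,\quad 1\le j\le n .
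$$
These functions on $B$ are non-negative, $w_{\al j}$ vanishes wherever $\chi_\al$ does, and $\sum_\al w_{\al j}=1$ for every $j$. Define
$$
 f_b=\sum_{\al,j}w_{\al j}(b)\;\psi_j\circ u_\al(b)^{-1}.
$$
Then (1) is clear.

To prove (2), fix $b$. Let $\al(j)$ be the least $\al$ with $t_\al(b)\ge j$. Then $\chi_{\al(j)}(b)>0$, so the isometry $v_j=u_{\al(j)}(b)^{-1}$ is defined. We have $w_{\al(j)j}(b)=1$ unless one of the numbers $t_1(b),\dots,t_{q-1}(b)$ lies in the interval $(j-1,j)$. There are fewer than $q$ such exceptional indices $j$, hence
$$
 \Bigl\|f_b-\sum_j\psi_j\circ v_j\Bigr\|\le2q .
$$

Since $\al(j)$ is non-decreasing, the sequence $v_1,\dots,v_n$ consists of at most $q$ constant blocks. Suppose that the first block has length $j$ and value $v$, and that the second block has value $v'$. Apply Definition~\ref{d:ladder}(2) to $j$ and $g=v\circ(v')^{-1}$, and replace the values in both blocks by $h\circ v'$. This changes the sum $\sum_i\psi_i\circ v_i$ by at most $4$ and reduces the number of blocks. After fewer than $q$ such steps the sequence is constant, and (2) follows.
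\end{proof}

\subsection*{Proof of Proposition \ref{p:examples}}
Take a ladder of length $n$ and the function $f$ from Lemma~\ref{l:gluing}. Put $a=\de/(50q)$ and
$$
 F_b(v)=|v|\bigl(1+af_b(v/|v|)\bigr),\qquad v\in\xi_b\setminus\{0\}.
$$
We choose $\de_n\le1/6$ so small that $a\sum_j\|\psi_j\|_{C^2}$ is less than a suitable constant $c(k)$ whenever $\de\le\de_n$. Then $|af_b|\le1/2$, and $F_b$ is a smooth strongly convex symmetric norm. For the trigonometric ladder $\sum_j\|\psi_j\|_{C^2}\le C4^n$, so for $k=2$ we can take $\de_n$ to be a constant multiple of $4^{-n}$. Let $K_b$ be the unit ball of $F_b$.

By Lemma~\ref{l:gluing}(2), any two functions $f_b$ and $f_{b'}$ differ by at most $12q$ after an isometric identification of the fibers. Hence
$$
 d(K_b,K_{b'})\le(1+24qa)^2\le1+50qa=1+\de ,
$$
so the field is $\de$-monochromatic.

Let $d(K_b,D^k)=1+\eta$. By John's theorem $\eta\le\sqrt k$. There is a quadratic form $Q$ on $\xi_b$ with $Q\le F_b^2\le(1+\eta)^2Q$, and so $|Q-F_b^2|\le C\eta$ on the unit sphere. On this sphere $F_b^2-1=af_b(2+af_b)$, where $3/2\le2+af_b\le5/2$. By Definition~\ref{d:ladder}(1) and Lemma~\ref{l:gluing}(2),
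$$
 \max|Q-1|\ge\tfrac32a\bigl(\tfrac n2-6q\bigr)-C\eta,
 \qquad
 \operatorname{mean}|Q-1|\le\tfrac52a\bigl(\sqrt n+6q\bigr)+C\eta .
$$
The function $Q-1$ is the restriction of a quadratic form to the sphere. On the finite-dimensional space of such functions the supremum norm is at most $C$ times the $L^1$-norm. Therefore
$$
 an\le C\bigl(a\sqrt n+aq+\eta\bigr).
$$
If $n$ is large in terms of $k$ and $q$, this gives $\eta\ge can=cn\de/(50q)$. The proposition follows. \qed

\medskip

By \S\ref{subsec:proof}, this completes the proofs of Theorems~\ref{t:surfaces} and~\ref{t:main}.

\end{document}
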